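\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\diag}{\operatorname{diag}}

\title[Veech groups without Lehmer's Conjecture]{Veech groups of fibers and leaves, without Lehmer's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leininger, Rafi, Rouse, Shinkle and Verberne deduced from Lehmer's Conjecture that, in a fibered face of a hyperbolic $3$--manifold, the fibers whose Veech groups contain parabolics form a discrete set. We give a short unconditional proof, in which Fermat's little theorem takes the place of the conjecture. We also give a short proof of their theorem on Veech groups of leaves of irrational foliations.
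\end{abstract}

\maketitle

\section{Introduction}

Every pseudo-Anosov homeomorphism $f$ is affine for the flat structure $(X,q)$ defined by its invariant foliations, and so belongs to the group $\Aff_+(X,q)$ of orientation preserving affine homeomorphisms. This group is conjectured to be, in the typical case, a finite extension of $\langle f\rangle$. In particular, it should typically have no parabolic elements.

Leininger, Rafi, Rouse, Shinkle and Verberne \cite{LRRSV} tested the conjecture on the fibrations of a single hyperbolic $3$--manifold $M$. Let $F\subset H^1(M;\R)$ be an open fibered face and $F_\Q$ its set of rational points. Each $\bar\alpha\in F_\Q$ lies on the ray through a primitive integral class $\alpha$, which has a pseudo-Anosov monodromy $f_\alpha$ with flat structure $(X_\alpha,q_\alpha)$; see \S\ref{S:fibered}. Their main result \cite[Theorem~1.3]{LRRSV} is that Lehmer's Conjecture implies the following statement, which we prove outright.

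\newcommand{\TParabolics}{Let $F$ be an open fibered face of an orientable hyperbolic $3$--manifold. Each compact subset of $F$ contains only finitely many $\bar\alpha\in F_\Q$ for which $\Aff_+(X_\alpha,q_\alpha)$ has a parabolic element. In particular, these points form a discrete subset of $F$.}
\begin{theorem}\label{T:parabolics}
\TParabolics
\end{theorem}

Our starting point is that of \cite{LRRSV}. The stretch factor $\lambda$ of $f_\alpha$ is the largest root of a specialization $P$ of McMullen's Teichm\"uller polynomial, and by work of Hubert and Lanneau \cite{HL}, a parabolic forces $\lambda+\lambda^{-1}$ to be totally real. The argument of \cite{LRRSV} goes on to count real roots by Descartes's rule of signs, estimate a Mahler measure, and apply Lehmer's Conjecture. We replace all three steps by a look at the single number
\[
(\lambda^2-1)\,\frac{P(\lambda^p)}{p},
\]
where $p$ is a prime depending only on $F$. It is a nonzero algebraic integer. If there were a parabolic and $\alpha$ were large, all of its conjugates would lie in the open unit disk, which is absurd.

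The second theorem of \cite{LRRSV} concerns the classes $\alpha\in F-F_\Q$. Such a class defines a foliation $\mathcal F_\alpha$ with dense leaves, each carrying a flat structure $(X_\alpha,q_\alpha)$. The return maps of a transverse flow to a leaf form an abelian group $H_\alpha^{\Aff}$ of affine homeomorphisms; see \S\ref{S:foliations}.

\newcommand{\TLeaves}{Let $F$ be an open fibered face of a closed orientable hyperbolic $3$--manifold, and let $\alpha\in F-F_\Q$. On every leaf of $\mathcal F_\alpha$, the index of $H_\alpha^{\Aff}$ in $\Aff_+(X_\alpha,q_\alpha)$ is finite.}
\begin{theorem}[{\cite[Theorem~1.4]{LRRSV}}]\label{T:leaves}
\TLeaves
\end{theorem}

The original proof uses compactness of quasiconformal maps, a case analysis of Lie subgroups of $\mathrm{PSL}_2(\R)$, and a separate argument for maps that change area. We instead exhibit a set of saddle connections on which $\Aff_+(X_\alpha,q_\alpha)$ acts freely and $H_\alpha^{\Aff}$ has finitely many orbits. Neither of our proofs uses any result proved in \cite{LRRSV}.

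\section{Definitions and background}

\subsection{Fibered faces}\label{S:fibered}

Let $M$ be an orientable fibered hyperbolic $3$--manifold, possibly with cusps. Let $\|\cdot\|$ be the Thurston norm on $H^1(M;\R)$, and $F$ an open fibered face of its unit ball \cite{ThNorm}. We assume $b_1(M)\geq2$, since otherwise $F$ is one rational point and there is nothing to prove. Write $\C=\R_+F$ for the open cone over $F$, write $\C_\Z$ for its primitive integral classes, and put $\bar\alpha=\alpha/\|\alpha\|$. Each $\alpha\in\C_\Z$ is dual to a connected fiber with pseudo-Anosov monodromy $f_\alpha$. The stretch factor $\lambda_\alpha>1$ of $f_\alpha$ is an algebraic integer \cite{FLP}. We use two standard theorems about these numbers.

\begin{theorem}[Fried \cite{Fr}]\label{T:Fried}
There is a continuous function $\mathfrak h\colon\C\to(0,\infty)$, homogeneous of degree $-1$, with $\mathfrak h(\alpha)=\log\lambda_\alpha$ for all $\alpha\in\C_\Z$.
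\end{theorem}

\begin{theorem}[McMullen \cite{Mc}; see also {\cite[\S2]{LV}}]\label{T:McMullen}
Let $G=H_1(M;\Z)/\mathrm{torsion}$. There is an element $\Theta=\sum a_g\,g\in\Z[G]$, the Teichm\"uller polynomial of $F$, such that for every $\alpha\in\C_\Z$ the Laurent polynomial $\sum a_g t^{\alpha(g)}$ vanishes at $\lambda_\alpha$ and has no root of larger absolute value.
\end{theorem}

The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. Set
\[
L=\sum_g|a_g|,\qquad d(\alpha)=\max_{a_g\neq0}\alpha(g)-\min_{a_g\neq0}\alpha(g).
\]
The function $d$ is continuous and homogeneous of degree $1$ on $\C$. For $\alpha\in\C_\Z$, multiplying $\sum a_gt^{\alpha(g)}$ by a power of $t$ gives a polynomial $P_\alpha\in\Z[t]$ of length at most $L$ and degree at most $d(\alpha)$.

\subsection{Flat structures and Veech groups}\label{S:Veech}

A quadratic differential defines a flat metric with isolated cone points, whose charts differ by maps $z\mapsto\pm z+c$. On a surface of finite type we fill in the punctures and count them as cone points. An element $g\in\Aff_+(X,q)$ permutes the cone points and has a constant derivative $Dg\in\mathrm{GL}_2^+(\R)/\pm I$. These derivatives form the \emph{Veech group}, and $g$ is \emph{parabolic} when $Dg$ is. A \emph{saddle connection} is a straight segment that has cone points at its ends and none in its interior. Developing it into the plane gives its \emph{holonomy} $\pm(x,y)$.

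\begin{theorem}[Veech \cite{Veech}; see also {\cite[\S2]{HL}}]\label{T:Veech}
Suppose that $(X,q)$ has finite type and finite area, and that $g\in\Aff_+(X,q)$ is parabolic. Then the saddle connections in the eigendirection of $Dg$ cut $X$ into finitely many flat cylinders, whose moduli have rational ratios.
\end{theorem}

This is often stated for abelian differentials. The general case follows from the orientation double cover, where each cylinder lifts to two isometric copies.

\subsection{Totally real traces}

An algebraic number is \emph{totally real} if all its Galois conjugates are real. Such numbers form a field. The next proposition is due to Hubert and Lanneau \cite{HL}, who state it for abelian differentials. We include a variant of their argument with Thurston's intersection matrices \cite{ThSurf}. Taking a ratio of two eigenvalues removes the need for the trace field theorem of \cite{KS,McTrace}, which is used in both \cite{HL} and \cite{LRRSV}.

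\begin{proposition}\label{P:real}
Let $f$ be a pseudo-Anosov homeomorphism of a finite type surface, with stretch factor $\lambda$ and flat structure $(X,q)$. If $\Aff_+(X,q)$ has a parabolic element, then $\lambda+\lambda^{-1}$ is totally real.
\end{proposition}

\begin{proof}
We have $Df=\pm\diag(\lambda,\lambda^{-1})$. Let the cylinders of Theorem~\ref{T:Veech} have core curves $\gamma_i$, heights $h_i$ and circumferences $\tau r_ih_i$, where $\tau>0$ and $r_i\in\Q_{>0}$. Let $v=(x,y)$ be a unit vector in their direction. The invariant foliations of $f$ have no closed leaves, so $xy\neq0$.

For $n\neq0$, let $E_n$ be the matrix with entries $\#(f^n\gamma_i\cap\gamma_j)$, and note that $E_{-n}=E_n^T$. The distance that $f^n\gamma_i$ travels perpendicular to $v$ is the sum of the heights of the cylinders it crosses, counted with multiplicity. That is,
\[
(E_nh)_i=\tau r_ih_i\,|\det(v,Df^nv)|=\tau r_ih_i\,|xy|\,|\lambda^n-\lambda^{-n}|.
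\]
Add the equations for $n$ and $-n$, and put $R=\diag(r_i)$. For $n\geq1$ we find that $\mu_n=2\tau|xy|(\lambda^n-\lambda^{-n})$ is an eigenvalue of $R^{-1}(E_n+E_n^T)$. This matrix is rational, and is similar to the real symmetric matrix $R^{-1/2}(E_n+E_n^T)R^{-1/2}$. Hence $\mu_n$ is totally real, and so is $\mu_2/\mu_1=\lambda+\lambda^{-1}$.
\end{proof}

\subsection{Foliations and Teichm\"uller flows}\label{S:foliations}

This subsection is needed only for Theorem~\ref{T:leaves}. Let $M$ be closed and $\alpha\in F-F_\Q$. By Fried \cite{Fr,Fr0}, $\alpha$ is represented by a closed $1$--form that is positive along the suspension flow of a monodromy in $\C$. The kernel of this form defines the foliation $\mathcal F_\alpha$. Rescale time so that the form takes the value $1$ on the generating vector field. The resulting flow $\psi_s$ is transverse to $\mathcal F_\alpha$ and permutes its leaves. For any leaf $S_\alpha$, the group $H_\alpha=\{s\mid\psi_s(S_\alpha)=S_\alpha\}$ is the group of periods of $\alpha$. As $\alpha$ is irrational, $H_\alpha$ is dense in $\R$ and $S_\alpha$ is dense in $M$.

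McMullen \cite{Mc} equips the leaves with flat structures $(X_\alpha,q_\alpha)$ for which $\psi_s$ is affine from each leaf to its image, with
\begin{equation}\label{E:flow}
D\psi_s=\pm\diag(K^s,K^{-s})
\end{equation}
for a constant $K>1$. The cone points of a leaf are its intersections with the singular orbits $O_1,\dots,O_k$ of the flow. These orbits are closed, there is at least one of them, and the cone angles are finite and greater than $2\pi$. By definition, $H_\alpha^{\Aff}=\{\psi_s|_{S_\alpha}\mid s\in H_\alpha\}$.

\section{An example}

The following example shows the two features of the polynomials $P_\alpha$ that the proof will use. For the mapping torus of the three-strand braid $\sigma_1\sigma_2^{-1}$, McMullen's computation \cite{Mc} gives $\C=\{(a,b)\mid |a|<b\}$ and
\[
P_{(a,b)}(t)=t^{2b}-t^{b+a}-t^b-t^{b-a}+1.
\]
First, the length is $5$ however large the degree is. Second, suppose that $|a|\leq b/2$, and put $u=\lambda^{b/2}$, where $\lambda=\lambda_{(a,b)}$. Then $u^2+u^{-2}\leq u+1+u^{-1}$, so $u<2$ and $\lambda^{2b}<16$. Together these give $|P_{(a,b)}(z^p)|\leq5\cdot16^p$ for every $p\geq1$ and every conjugate $z$ of $\lambda$. This bound does not depend on $(a,b)$, while $\lambda^2-1\to0$ as $b\to\infty$.

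\section{Parabolics are rare}

All of the number theory is in the following lemma.

\begin{lemma}\label{L:gap}
Let $P\in\Z[t]$ have length at most $L$ and degree at most $d$, and let $p>2L$ be a prime. Suppose that the algebraic integer $\lambda>1$ is a root of $P$ of largest absolute value, and that $\lambda+\lambda^{-1}$ is totally real. Then
\[
(\lambda^2-1)\,\lambda^{pd}>2.
\]
\end{lemma}

\begin{proof}
By Fermat's little theorem and the binomial theorem, $P(t^p)=P(t)^p+p\,Q(t)$ for some $Q\in\Z[t]$. Thus
\[
\beta=(\lambda^2-1)\,P(\lambda^p)/p=(\lambda^2-1)\,Q(\lambda)
\]
is an algebraic integer, and $\beta\neq0$ because $\lambda^p>\lambda$. The product of the conjugates of $\beta$ is a nonzero integer, so one of them has absolute value at least $1$. In other words, $\lambda$ has a conjugate $z$ with
\[
|z^2-1|\,|P(z^p)|\geq p>2L.
\]
The left side is at most $2L$ on the closed unit disk, so $|z|>1$. Since $0=\operatorname{Im}(z+z^{-1})=(1-|z|^{-2})\operatorname{Im}z$, the number $z$ is real. It is also a root of $P$, so $1<z^2\leq\lambda^2$. The left side is therefore at most $(\lambda^2-1)L\lambda^{pd}$, and the lemma follows.
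\end{proof}

\noindent{\bf Theorem~\ref{T:parabolics}.} {\em \TParabolics}

\begin{proof}
With $L$ and $d$ as in \S\ref{S:fibered}, fix a prime $p>2L$. Let $Y\subset F$ be compact, and let $c$ be an upper bound for the continuous functions $\mathfrak h$ and $d$ on $Y$. If $\alpha\in\C_\Z$ and $\bar\alpha\in Y$, then homogeneity gives $\log\lambda_\alpha\leq c/\|\alpha\|$ and $d(\alpha)\leq c\|\alpha\|$.

Suppose also that $\Aff_+(X_\alpha,q_\alpha)$ has a parabolic element. By Theorem~\ref{T:McMullen} and Proposition~\ref{P:real}, Lemma~\ref{L:gap} applies to $P_\alpha$ and $\lambda_\alpha$, and yields
\[
\bigl(e^{2c/\|\alpha\|}-1\bigr)\,e^{pc^2}>2.
\]
This bounds $\|\alpha\|$ from above, leaving finitely many integral classes $\alpha$.
\end{proof}

\begin{remark}
The use of the divisibility of $P(\lambda^p)$ by $p$ goes back to Dobrowolski \cite{Dob}. Choosing $p$ large compared with the length of $P$ is the device behind the elementary proofs of Zhang's theorem on small points in tori; see \cite{BZ} and \cite[\S4.2]{BG}. An auxiliary factor vanishing at $\pm1$ appears in H\"ohn and Skoruppa's proof \cite{HS} of Schinzel's theorem on totally real integers. Here that factor makes every real conjugate outside the unit disk harmless, so there is no need to count them. Total reality alone would not keep $\lambda$ away from $1$, as Liechti and Pankau show in \cite{LP}.
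\end{remark}

\begin{remark}
One could also make the argument of \cite{LRRSV} unconditional by substituting the main theorem of \cite{Dob} for Lehmer's Conjecture, but that theorem is much harder than Lemma~\ref{L:gap}. Under an extra hypothesis on the stretch factors, \cite{LRRSV} also derives finiteness on the whole of $F$ from Lehmer's Conjecture. We make no unconditional claim about that variant.
\end{remark}

\section{Affine groups of leaves}

In this section $M$ is closed, $\alpha\in F-F_\Q$, and $S_\alpha$ is a leaf of $\mathcal F_\alpha$. Let $\Sigma$ be the set of oriented saddle connections of $S_\alpha$. For $\sigma\in\Sigma$ with holonomy $\pm(x,y)$, put $A(\sigma)=|xy|$. By \eqref{E:flow}, the function $A$ is invariant under $H_\alpha^{\Aff}$.

\begin{lemma}\label{L:proper}
The set $\Sigma$ is nonempty, and only finitely many of its elements start at a given cone point and have length below a given bound.
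\end{lemma}

\begin{proof}
As in \cite{LRRSV}, we first use compactness of $M$ to see that leaves are complete. Below, balls are taken within leaves. For $w\in M$, choose $r>0$ so that the closed ball $\bar B(w,2r)$ is compact. The union of the sets $\psi_s(B(w,r))$ over $|s|<1$ is a neighborhood of $w$ in $M$. These maps $\psi_s$ are $K$--bi-Lipschitz, so the closed ball of radius $r/K$ about any point of this neighborhood is compact. Finitely many such neighborhoods cover $M$. Thus all closed balls of some fixed radius are compact, and $S_\alpha$ is complete.

By the Hopf--Rinow and Cartan--Hadamard theorems \cite[I.3.7 and II.4.1]{BH}, the universal cover of $S_\alpha$ has compact closed balls and a unique geodesic between any two points. Each ball contains finitely many cone points, which gives the second claim. Finally, $S_\alpha$ is dense and transverse to $O_1$, so it has more than one cone point. A shortest path between two of them contains a saddle connection.
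\end{proof}

\begin{lemma}\label{L:orbits}
The function $A$ is positive on $\Sigma$. For each $N$, the set $\{\sigma\in\Sigma\mid A(\sigma)\leq N\}$ consists of finitely many $H_\alpha^{\Aff}$--orbits.
\end{lemma}

\begin{proof}
Choose $w_i\in O_i\cap S_\alpha$, and let $T_i>0$ be the period of $O_i$. If $\psi_s$ takes one point of $S_\alpha$ into $S_\alpha$, then $s\in H_\alpha$. Hence $T_i\in H_\alpha$, and every $H_\alpha^{\Aff}$--orbit in $\Sigma$ contains a saddle connection $\sigma$ starting at some $w_i$. Let $\pm(x,y)$ be its holonomy. For $n\in\Z$, the saddle connection $\psi_{nT_i}(\sigma)$ also starts at $w_i$, and has holonomy $\pm(K^{nT_i}x,K^{-nT_i}y)$.

If $xy=0$, these saddle connections get arbitrarily short, contrary to Lemma~\ref{L:proper}. So $A(\sigma)>0$, and by choosing $n$ we may assume that $1\leq|x|\leq K^{T_i}$. Now $A(\sigma)\leq N$ implies $|y|\leq N$, and Lemma~\ref{L:proper} leaves finitely many possibilities for $\sigma$.
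\end{proof}

\noindent{\bf Theorem~\ref{T:leaves}.} {\em \TLeaves}

\begin{proof}
By the two lemmas, $A$ attains a minimum $m>0$, and the set $\Sigma_m=A^{-1}(m)$ consists of finitely many $H_\alpha^{\Aff}$--orbits. It suffices to show that $\Aff_+(X_\alpha,q_\alpha)$ preserves $\Sigma_m$ and acts freely on it, since the index is then at most the number of these orbits. Let $g\in\Aff_+(X_\alpha,q_\alpha)$.

Let $V\subset\R^2$ be the closure of the set of holonomies of elements of $\Sigma$. It is invariant under the Veech group, and the minimum of $|xy|$ on $V$ is $m$. Since $V$ is closed and $H_\alpha$ is dense in $\R$, \eqref{E:flow} shows that $V$ is invariant under $\diag(K^s,K^{-s})$ for all real $s$. The slopes of vectors in $V$ therefore fill out $(0,\infty)$, or $(-\infty,0)$, or their union. In each case, the boundary of this set of slopes in $\R\mathrm P^1$ is the pair of coordinate axes. So $Dg$ preserves this pair, and is diagonal or antidiagonal. Such a matrix multiplies $|xy|$ by its determinant. As $Dg(V)=V$, we get $m\det Dg=m$. Hence $\det Dg=1$, and $g$ preserves $\Sigma_m$.

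Now suppose that $g$ fixes some $\sigma\in\Sigma_m$. The holonomy of $\sigma$ is then an eigenvector of $Dg$ lying on neither axis. An antidiagonal matrix of determinant $1$ has no real eigenvector, so $Dg$ is diagonal, and therefore equals $\pm I$. Thus $g$ is an orientation preserving isometry of a connected flat surface that fixes a segment pointwise, so it is the identity.
\end{proof}

\end{document}
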